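\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\del}{\backslash}
\newcommand{\spn}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Characterizing maximum-sized binary matroids\\ with no $M(K_5)$-minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the largest simple binary matroids with no $M(K_5)$-minor. Such a matroid of rank $r\ge 3$ has at most $\lfloor 9r/2\rfloor-6$ elements. Equality holds if and only if it is obtained by gluing, along triangles, copies of $C_{12}$ and at most one copy of the Fano matroid. Here $C_{12}$ is the complement of a line in $PG(3,2)$. This settles a problem of Kung, who proved the bound $8r$ in 1987. We also show that a non-empty simple binary matroid has an $M(K_5)$-minor if each of its elements is in at least five triangles.
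\end{abstract}

\section{Introduction}

A simple graph on $n\ge 3$ vertices with no $K_5$-minor has at most $3n-6$ edges, and the graphs attaining this bound are built from planar triangulations by gluing along triangles \cite{wagner}. The corresponding question for a class of matroids asks for the largest simple members of each rank; see Kung's survey \cite{kung93}. We call a matroid {\it $N$-free} if none of its minors is isomorphic to $N$. Geelen and Whittle \cite{gw} proved that, for each graph $G$, the size of a simple $M(G)$-free binary matroid is at most linear in its rank. Exact answers are known in few cases.

Kung \cite{kung87} studied the two Kuratowski graphs. For $M(K_{3,3})$ he obtained the bound $10r$. Mayhew, Royle and Whittle \cite{mrw} later found the exact answer from their classification of the internally 4-connected $M(K_{3,3})$-free binary matroids. We know of no such classification for $M(K_5)$. The table lists some known bounds for simple binary matroids of rank $r$. In it, $C_{10}$ is a ten-element matroid defined below, and $\alpha(r)\in\{7,11/3,19/3\}$ depends on $r$ modulo three.

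\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Excluded minors & Upper bound & Reference\\
\hline
$M(K_5)$, $F_7$ & $3r-3$ \ ($r\ge2$) & \cite{kung86}\\
$M(K_5)$, $C_{10}$ & $4r-5$ \ ($r\ge2$) & \cite{kung86}\\
$M(K_{3,3})$ & $14r/3-\alpha(r)$ \ ($r\ge2$) & \cite{mrw}\\
$AG(3,2)$ & $r(r+1)/2$ \ ($r\ge 5$) & \cite{kmpr}\\
\hline
\end{tabular}
\end{center}

When only $M(K_5)$ is excluded, the best earlier bound known to us is the following result of Kung \cite{kung87}.

\begin{theorem}\label{kung}
A simple $M(K_5)$-free binary matroid of rank $r$ has at most $8r$ elements.
\end{theorem}

In this paper we find the exact bound and all matroids attaining it. We first describe these matroids. Let $Q$ be a 4-dimensional vector space over $GF(2)$, let $L$ be a 2-dimensional subspace, and put $C_{12}=Q-L$. The three cosets $A_1,A_2,A_3$ of $L$ that make up $C_{12}$ are its {\it classes}. Any two points in different classes lie in a triangle of $C_{12}$, and every triangle meets each class once. Deleting one point gives $C_{11}$, and deleting two points from different classes gives $C_{10}$. The matroids $C_{10}$, $C_{11}$, $C_{12}$ have $9$, $12$, $16$ triangles, respectively.

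A {\it cockade} is $F_7$, or $C_{12}$, or the generalized parallel connection of two cockades across a triangle. The copies of $F_7$ and $C_{12}$ used in the construction are its {\it blocks}. A cockade with $i$ blocks $C_{12}$ and $j$ blocks $F_7$ has rank $r=2i+j+2$, and its number of elements is
\begin{equation}\label{size}
9i+4j+3=9r/2-6-j/2.
\end{equation}

The following is our main result.

\begin{theorem}\label{main}
Let $M$ be a simple $M(K_5)$-free binary matroid of rank $r\ge 3$. Then
\[
|E(M)|\le \lfloor 9r/2\rfloor-6 .
\]
Moreover, the simple $M(K_5)$-free binary matroids attaining this bound are exactly the cockades with at most one Fano block.
\end{theorem}

We recall this formula as a conjecture of Kung (see \cite{kung87,kung93}), and we claim no credit for the formula or the examples. What is new is the upper bound and the case of equality. The same proof extends the second line of the table from $C_{10}$ to $C_{12}$.

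\begin{theorem}\label{main2}
A simple binary matroid of rank $r\ge 2$ with no $M(K_5)$- or $C_{12}$-minor has at most $4r-5$ elements. This bound is attained for every $r$.
\end{theorem}

Albar, Gon\c{c}alves and Ram\'{\i}rez Alfons\'{\i}n \cite{agr} showed that a non-empty simple binary matroid with every element in at least three triangles has an $F_7$- or $M(K_5)$-minor. We determine how many triangles force $M(K_5)$ itself. Let $T(M)$ be the number of triangles of $M$.

\begin{theorem}\label{main3}
If $M$ is a simple $M(K_5)$-free binary matroid with at least three elements, then $3T(M)\le 5|E(M)|-12$.
\end{theorem}

\begin{corollary}
If every element of a non-empty simple binary matroid $M$ is in at least five triangles, then $M$ has an $M(K_5)$-minor. Four triangles do not suffice.
\end{corollary}

\begin{proof}
The hypothesis gives $3T(M)\ge 5|E(M)|$, so Theorem \ref{main3} applies. Every element of $C_{12}$ is in four triangles, and $C_{12}$ is $M(K_5)$-free by Lemma \ref{rank4} below.
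\end{proof}

Our starting point is the method used by Ding and Wu \cite{dw} for $P_9$-free binary matroids. They control a 3-sum through minors rooted at the common triangle: a Fano matroid on one side and a rooted $K_4''$ on the other combine to give the excluded minor. In Section 2 we take the root to be a flat of rank three or four. A copy of $F_7$ or $C_{10}$ on one side and a rooted four-element star on the other give $M(K_5)$, so these restrictions are attached to the rest of the matroid only along lines. Most of the work is in Section 3, where this decomposition is used to bound the number of triangles. Section 4 deduces the theorems above. The use of an element in few triangles to bound density goes back to Mader \cite{mader} for graphs and to Kung \cite{kung86,kung87} for matroids. No computer calculation is used.

Our terminology follows \cite{oxley}. All vector spaces are over $GF(2)$. A {\it point} is a non-zero vector, and $\spn{X}$ is the span of $X$. Binary matroids are uniquely representable, so we identify a simple binary matroid $M$ with a set $E$ of points in a space $V$. For $I\subseteq E$, the matroid $si(M/I)$ is the set of non-zero images of $E$ in $V/\spn{I}$. A subspace meeting $\spn{I}$ trivially is identified with its image.

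Let $U$ be a subspace. A non-empty family of vectors is {\it connected modulo $U$} if it avoids $U$ and its images in $V/U$, with repetitions kept, represent a connected matroid. The {\it $U$-bridges} of $M$ are the components of the matroid represented by $E-U$ in $V/U$.

\section{Decomposing $M(K_5)$-free binary matroids}

The aim of this section is the following theorem.

\begin{theorem}\label{decomp}
Let $M$ be a simple $M(K_5)$-free binary matroid with a non-spanning restriction $S$ isomorphic to $F_7$ or $C_{10}$. Then $E$ is the union of two flats $E_1\supseteq S$ and $E_2$, each of rank less than $r(M)$, such that $W=\spn{E_1}\cap\spn{E_2}$ satisfies the following:
\begin{enumerate}
\item[(i)] $\dim W\le 2$;
\item[(ii)] if $\dim W=2$, then for each $i$ and any two points $w,w'$ of $W$, the matroid $E_i\cup\{w,w'\}$ is isomorphic to a minor of $M$.
\end{enumerate}
\end{theorem}

We need one theorem of Tutte \cite[Theorem 4.3.1]{oxley} and two elementary facts about small matroids.

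\begin{theorem}\label{tutte}
If $y$ is an element of a connected matroid $N$, then $N\del y$ or $N/y$ is connected.
\end{theorem}

\begin{lemma}\label{rank4}
A set of points in a $4$-dimensional space has an $M(K_5)$-restriction if and only if the points outside it contain no circuit of size three or four.
\end{lemma}

\begin{proof}
The vectors of weight one or two represent $M(K_5)$, and the other five points form a circuit. Conversely, a set with no circuit of size three or four is independent or is a 5-circuit, so it lies in a 5-circuit. All 5-circuits are equivalent under change of basis.
\end{proof}

In particular, $C_{12}$ is $M(K_5)$-free, while adding a point of $L$ to $C_{10}$ creates an $M(K_5)$-restriction.

\begin{lemma}\label{round}
Let $S\subseteq V$ be a copy of $F_7$, $C_{10}$, $C_{11}$, $C_{12}$, or $M(K_5)$.
\begin{enumerate}
\item[(i)] If $S$ lies in the union of two subspaces, then it lies in one of them.
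\item[(ii)] If a subspace $U$ does not contain $S$, then $S-U$ spans $\spn{S}$ and is connected modulo $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
The points of $\spn{S}$ outside two of its hyperplanes form a non-empty set, which contains a 4-circuit if $r(S)=4$. But $F_7$ omits no point of its span, and none of the other four matroids omits a 4-circuit. This proves (i).

Applying (i) to $U$ and $\spn{S-U}$ shows that $S-U$ spans $\spn{S}$. If $S-U$ had a 1-separation $(X_1,X_2)$ modulo $U$, then the subspaces $U+\spn{X_1}$ and $U+\spn{X_2}$ would contradict (i).
\end{proof}

A {\it $k$-star over $U$} is a set of $k$ independent vectors lying in one coset of $U$ other than $U$ itself. The next lemma finds a star as a minor rooted at $U$. The case $k=2$ is a form of the known fact that a triangle of a 3-connected binary matroid of rank at least three lies in an $M(K_4)$-minor (see \cite[Lemma 3.1]{dw}). Minors rooted at a modular plane have been used by Geelen and Kapadia \cite{gk}.

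\begin{lemma}\label{star}
Let $k\in\{2,3\}$. Suppose that $B$ is connected modulo $U$ and $\dim(\spn{B}\cap U)\ge k$. Then there is $I\subseteq B$ with $\spn{I}\cap U=0$ such that the image of $B$ in $V/\spn{I}$ contains a $(k+1)$-star over $U$.
\end{lemma}

\begin{proof}
We use induction on $|B|$. Let $N$ be the matroid represented by $B$ in $V/U$. If $r(N)=1$, then $B$ lies in one coset of $U$ and has rank at least $k+1$, so we take $I=\emptyset$. Assume that $r(N)\ge 2$, so that $|B|\ge3$.

If $N/y$ is connected for some $y\in B$, we apply induction to $B-y$ in $V/\spn{y}$. So assume that no $N/y$ is connected. By Theorem \ref{tutte}, every $N\del y$ is connected. By induction, we may then assume that $\dim(\spn{B-y}\cap U)<k$ for all $y\in B$. It follows that $B$ is independent in $V$ and that $\dim(\spn{B}\cap U)=k$. Hence $N^*$ is a connected binary matroid of rank $k$.

Every connected binary matroid of rank two or three has a spanning circuit; let $C$ be one in $N^*$. If some $y$ lies outside $C$, then $N^*\del y$ is connected, and so is $N/y$; a contradiction. Thus $N^*$ is a circuit and $r(N)=1$; a contradiction again.
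\end{proof}

\begin{lemma}\label{bridge}
Let $M$ be a simple $M(K_5)$-free binary matroid with a restriction $S$ isomorphic to $F_7$ or $C_{10}$, and let $U=\spn{S}$. Then $\dim(\spn{B}\cap U)\le 2$ for every $U$-bridge $B$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma \ref{star}, after a contraction that leaves $S$ unchanged, we may assume that $E$ contains a 4-star $\{x_1,x_2,x_3,x_4\}$ over $U$. The six sums $x_i+x_j$ form a set $K$ that spans a 3-dimensional subspace $P$ of $U$. The star together with $K$ represents $M(K_5)$. If $S\cong F_7$, then $K\subseteq S$; a contradiction.

So let $U=Q$ and $S=C_{12}-\{p,q\}$, where $p\in A_1$ and $q\in A_2$. Contracting $x_i$ adds the points $x_i+x_j$ to $S$. No point of $L$ can be added to $S$, so $K\subseteq C_{12}$. As $K$ omits only one point of $P$, we have $\dim(P\cap L)=1$. Thus $P$ contains exactly two points of $A_3$.

Choose $y\in A_3-P$ with $y\ne p+q$. Then $y$, $y+p$ and $y+q$ belong to $S$. The span of the star meets $U$ in $P$, so it avoids $y$. In $M/y$ the star is therefore still independent, and every point of $K$ is the image of an element of $S$. Hence $M/y$ has an $M(K_5)$-restriction; a contradiction.
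\end{proof}

\noindent{\it Proof of Theorem \ref{decomp}.}
Let $U=\spn{S}$, let $B$ be a $U$-bridge, and put $W=\spn{B}\cap U$. Define $E_1=E-B$ and $E_2=B\cup(E\cap W)$. Since $B$ is a component modulo $U$, we have $\spn{E_1}\cap\spn{E_2}=W$, and both sets are flats. By Lemma \ref{bridge}, $\dim W\le2$. So $E_2$ does not contain $S$, and both flats are proper.

Suppose that $\dim W=2$. Each of the sets $B\subseteq E_2$ and $S-W\subseteq E_1$ is connected modulo $W$, and the span of each contains $W$; for $S-W$ this is Lemma \ref{round}. Given $i$, apply Lemma \ref{star} to the one of these sets that lies in $E_{3-i}$. We obtain a 3-star $\{x_1,x_2,x_3\}$ over $W$ without changing $E_i$. The three sums $x_j+x_l$ are the points of $W$. Label the star so that $w=x_1+x_2$ and $w'=x_1+x_3$, and contract $x_1$. This proves (ii). \qed

\medskip
Call a flat {\it special} if it is isomorphic to $F_7$, $C_{11}$, or $C_{12}$. Since $C_{11}$ and $C_{12}$ have spanning $C_{10}$-restrictions, Lemma \ref{bridge} applies to the span of every special flat. Since $C_{12}$ has no $F_7$-restriction, no special flat contains another.

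\begin{corollary}\label{forest}
Let $N$ be a simple $M(K_5)$-free binary matroid, and let $\mathcal B$ be a set of $2$-dimensional subspaces, each spanned by elements of $N$. Join a special flat $S$ to $\ell\in\mathcal B$ when $\ell\subseteq\spn{S}$. The resulting bipartite graph is a forest.
\end{corollary}

\begin{proof}
Suppose that $S_1,\ell_1,S_2,\ell_2,\dots,S_k,\ell_k$ is a shortest cycle, and let $U=\spn{S_1}$. By Lemma \ref{round}, for $2\le i\le k$ the set $S_i-U$ spans $\spn{S_i}$ and lies in a single $U$-bridge. For $2\le i<k$, the choice of the cycle gives $\ell_i\not\subseteq U$, so $S_i$ and $S_{i+1}$ share an element outside $U$. Hence one $U$-bridge $B$ contains all of the sets $S_i-U$. Then $\spn{B}\cap U$ contains the distinct subspaces $\ell_1$ and $\ell_k$, contrary to Lemma \ref{bridge}.
\end{proof}

\section{Counting triangles in $M(K_5)$-free binary matroids}

For a simple binary matroid $M$, define
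\[
\psi(M)=3T(M)-4|E(M)|.
\]
If $\psi(M)<0$, then some element is in at most three triangles. Give the special flats $F_7$, $C_{11}$, $C_{12}$ the weights $2$, $1$, $9$, respectively, and let $\pi(M)$ be the total weight of the special flats of $M$. In this section we prove the following inequality.

\begin{theorem}\label{count}
If $M$ is a simple $M(K_5)$-free binary matroid with at least three elements, then $\psi(M)\le\pi(M)-9$.
\end{theorem}

The difficulty in an inductive proof is that a contraction can create many special flats. We shall show that it then gains enough triangles to pay for them.

In Lemmas \ref{basic}--\ref{contract}, $M$ is a simple $M(K_5)$-free binary matroid with no restriction isomorphic to $F_7$ or $C_{10}$. We fix an element $e$ that is in exactly $t\le3$ triangles, and let $N=si(M/e)$, represented in $\overline V=V/\spn{e}$.

An element of $N$ is {\it double} if both of its preimages are in $E$, and {\it single} otherwise. There are $t$ double elements. A triangle of $N$ is {\it new} if its elements are single and their preimages in $E$ sum to $e$. Every other triangle of $N$ is the image of a triangle of $M$, and is {\it old}. An {\it open pair} is a pair of double elements whose sum is not in $E(N)$.

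A {\it section} is a linear map $s:\overline V\to V$ that sends each vector to one of its preimages. Once a section is chosen, we identify $V$ with $\overline V\oplus\spn{e}$. A set $X\subseteq E(N)$ {\it lifts} if $s(X)\subseteq E$ for some section $s$. In that case $M$ has a restriction isomorphic to $X$, so no copy of $F_7$ or $C_{10}$ lifts. We shall use three immediate facts without further comment:
\begin{itemize}
\item every independent set lifts;
\item every section maps every double element into $E$;
\item if a section maps two elements of an old triangle of single elements into $E$, then it also maps the third into $E$.
\end{itemize}

\begin{lemma}\label{basic}
The following hold.
\begin{enumerate}
\item[(i)] Any three double elements include an open pair.
\item[(ii)] An $M(K_4)$-restriction of $N$ whose elements are all single has an even number of new triangles.
\end{enumerate}
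\end{lemma}

\begin{proof}
(i) Suppose that $a,b,c$ are double and include no open pair. If they form a triangle, then their preimages and $e$ form a copy of $F_7$. So they are independent. Take $e$, the six preimages of $a,b,c$, and the preimages in $E$ of $a+b$, $a+c$, $b+c$. These are ten points in a 4-dimensional space. The other five points span this space. They are the two preimages of $a+b+c$, whose sum is $e$, and three points whose sum is $0$ or $e$. In the first case the ten points form $C_{10}$. In the second case the five points form a circuit, so the ten points form $M(K_5)$. Both cases are impossible.

(ii) Each element of $M(K_4)$ is in two triangles. So if we add the preimages in $E$ over all four triangles, the total is $0$. Each new triangle contributes $e$, and each old triangle contributes $0$.
\end{proof}

\begin{lemma}\label{fano}
Every $F_7$-restriction $S$ of $N$ has at least two new triangles.
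\end{lemma}

\begin{proof}
Suppose that $S$ has at most one new triangle. By Lemma \ref{basic}(i), it has at most two double elements.

First assume that it has at most one. Let $z$ be the double element if there is one, and otherwise let $z$ be an element in no new triangle of $S$. Then $S-z\cong M(K_4)$ contains every new triangle of $S$, so there are none by Lemma \ref{basic}(ii). Hence $S-z$ lifts, and so does $S$; a contradiction.

Now assume that $S$ has two double elements. Its five single elements form two triangles with a common point. If both are old, then $S$ lifts. So exactly one is new. Consider the five preimages of these elements that are not in $E$. The three over the new triangle sum to $0$, and the three over the old triangle sum to $e$. Thus these five points contain a triangle and span the 4-dimensional preimage of $\spn{S}$. The other ten points of that space are in $E$, and they form $C_{10}$; a contradiction.
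\end{proof}

Let $u$ and $v$ be distinct points in a class $A$ of $C_{12}$. Let $\Gamma(u,v)$ be the graph on $C_{12}-A$ in which $x$ is adjacent to $x+u$ and $x+v$. This graph consists of two 4-cycles, each alternating between the two classes other than $A$. The points $u$ and $v$, together with one vertex from each cycle, form a basis of $Q$.

\begin{lemma}\label{lift}
Let $Z\subseteq C_{12}\subseteq\overline V$. Suppose that $C_{12}-Z$ consists of single elements of $N$ and contains no new triangle. Then $C_{12}-Z$ lifts if either of the following holds:
\begin{enumerate}
\item[(i)] $Z$ meets some class $A$ in at most two points and each other class in at most one point;
\item[(ii)] $A-Z=\{u,v\}$ for some class $A$, and deleting $Z$ from each cycle of $\Gamma(u,v)$ leaves a non-empty connected graph.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), choose distinct $u,v\in A-Z$. In both cases, deleting $Z$ from each cycle of $\Gamma(u,v)$ leaves a non-empty connected graph. Choose a section that maps $u$, $v$, and one remaining vertex of each cycle into $E$. By following the edges, we see that it maps all the remaining vertices into $E$. This settles case (ii). In case (i), any other point of $A-Z$ is in four triangles of $C_{12}$, at most two of which meet $Z$. So this point is mapped into $E$ as well.
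\end{proof}

\begin{lemma}\label{c12}
Every $C_{12}$-restriction of $N$ consists of single elements and has at least four new triangles.
\end{lemma}

\begin{proof}
Suppose that $a\in A_1$ is double. For each $x\in C_{12}-a$, choose a preimage $x+\sigma(x)e$ in $E$, where $\sigma(x)\in GF(2)$. As $A_1-a$ is independent, we may choose the section so that $\sigma=0$ on $A_1-a$. For $b\in A_2$, put $\tau(b)=\sigma(a+b)$. For a point $d$ of $L$, call $b\in A_2$ {\it $d$-even} if $\sigma(b)=\tau(b+d)$.

\medskip
\noindent{\bf Claim}: For each point $d$ of $L$, there are distinct $d$-even points $b,b'$ such that either
\begin{enumerate}
\item[(a)] $b+b'=d$ and $\sigma(b)=\sigma(b')$; or
\item[(b)] $b+b'\ne d$ and $\sigma(b)\ne\sigma(b')$.
\end{enumerate}

Let $d'$ and $d''$ be the other points of $L$. Contract $y=a+d$, and identify $(Q\oplus\spn{e})/\spn{y}$ with $(L\cup A_2)\oplus\spn{e}$. The elements $e$, $a$, $a+e$ and those of $A_1-\{a,y\}$ have images $e,d,d+e,d',d''$. For $b\in A_2$, the chosen preimages of $b$ and $b+y$ have images $b+\sigma(b)e$ and $b+\tau(b+d)e$. The points not obtained in this way are
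\[
d'+e,\qquad d''+e,\qquad\text{and}\qquad b+(\sigma(b)+1)e\ \text{ for the $d$-even points } b.
\]
By Lemma \ref{rank4}, they contain a circuit of size three or four. This circuit uses two or four points of the last kind. If it uses two, then their sum is $d$, $d'+e$, or $d''+e$, which gives (a) or (b). If it uses four, then all points of $A_2$ are $d$-even. In that case (a) holds for some pair if $\sigma$ is constant on $A_2$, and (b) holds for some pair otherwise. This proves the claim.

\medskip
Suppose that (b) occurs for some $d$. We may label so that $b'=b+d'$, $\sigma(b)=0$ and $\sigma(b')=1$. Then $\tau(b+d)=0$ and $\tau(b+d'')=1$, so neither $b$ nor $b'$ is $d''$-even. By the claim for $d''$, both $b+d$ and $b+d''$ are $d''$-even, and $\sigma$ differs on them. Thus, for some $\varepsilon\in GF(2)$, the values are as follows.
\[
\begin{array}{c|cccc}
 & b & b+d' & b+d & b+d''\\ \hline
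\sigma & 0 & 1 & \varepsilon & \varepsilon+1\\
\tau & \varepsilon+1 & \varepsilon & 0 & 1
\end{array}
\]
The $d'$-even points are exactly $b,b+d'$ if $\varepsilon=0$, and exactly $b+d,b+d''$ if $\varepsilon=1$. In either case their sum is $d'$ and $\sigma$ differs on them. This contradicts the claim for $d'$.

Hence (a) occurs for every $d$. So for each $d$ there is a pair $\{b,b+d\}$ on which $\sigma$ and $\tau$ take one common value. These three pairs meet one another, since disjoint pairs in $A_2$ have the same sum. Therefore $\sigma$ and $\tau$ take one common value on at least three points of $A_2$. We may change the section by the linear functional that is $0$ on $A_1$ and $1$ on $A_2\cup A_3$, so we may assume that this value is $0$. Then $E$ contains all of $C_{12}$ except possibly one point of $A_2$ and one point of $A_3$. This gives a $C_{10}$-restriction of $M$; a contradiction.

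Thus all elements of $C_{12}$ are single. As $C_{12}$ does not lift, Lemma \ref{lift}(i) shows that it has a new triangle $X$. For each of the three points $d$ of $L$, the set $\spn{X\cup d}\cap C_{12}$ is a copy of $M(K_4)$, and any two of these copies meet in $X$. By Lemma \ref{basic}(ii), each contains a further new triangle.
\end{proof}

\begin{lemma}\label{c11}
If $S$ is a flat of $N$ isomorphic to $C_{11}$, then the total number of new triangles and open pairs in $S$ is at least two.
\end{lemma}

\begin{proof}
Suppose that this number is at most one. Write $S=C_{12}-p$ with $p\in A_3$, and let $D$ be the set of double elements of $S$. Recall that $|D|\le 3$. Observe that there is no $q\in A_1\cup A_2$ for which $S-(D\cup q)$ lifts, since otherwise $S-q\cong C_{10}$ would lift. In particular, $S-D$ does not lift.

\medskip
\noindent{\bf Case 1}: No class contains two elements of $D$.

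If $S$ has no new triangle, then Lemma \ref{lift}(i) applies to $Z=D\cup p$; a contradiction. So $S$ has one new triangle and no open pair, and $|D|\le2$ by Lemma \ref{basic}(i). Choose a point $q$ of the new triangle in $A_1\cup A_2$, taking it in a class that avoids $D$ if possible. If this is not possible, then $D$ avoids $A_3$. In either case Lemma \ref{lift}(i) applies to $Z=D\cup\{p,q\}$; a contradiction.

\medskip
In the remaining cases, some class contains distinct elements $a,b$ of $D$. They form an open pair. Hence $S$ has no new triangle, and this class contains no other element of $D$. Let $c$ denote the third element of $D$, if there is one.

\medskip
\noindent{\bf Case 2}: $a,b\in A_1$ (the case $a,b\in A_2$ is symmetric).

Let $A_1=\{a,b,u,v\}$. If $c$ exists and is opposite to $p$ in a cycle of $\Gamma(u,v)$, let $q\in A_2$ be a neighbor of $p$ and put $Z=D\cup\{p,q\}$. Otherwise put $Z=D\cup p$. Then Lemma \ref{lift}(ii) applies; a contradiction.

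\medskip
\noindent{\bf Case 3}: $a,b\in A_3$.

Let $A_3=\{p,a,b,u\}$. Choose a triangle $\{u,x,y\}$ with $x\in A_1$ and $y\in A_2$, containing $c$ if $c$ exists. The set $(A_1-x)\cup u$ is independent, and the other three triangles through $u$ are old triangles of single elements. So $C_{12}-\{p,x,y\}$ lifts, and we choose the section accordingly.

Contract $a+e$, and identify $(Q\oplus\spn{e})/\spn{a+e}$ with $Q$. The element $b+e$ becomes $a+b\in L$. Let $l$ and $l'$ be the other two points of $L$. The resulting minor contains all points of $Q$ except possibly $p,x,y,l,l'$. These five points span $Q$, and
\[
p+x+y=p+u=a+b=l+l'.
\]
So they form a 5-circuit. By Lemma \ref{rank4}, $M$ has an $M(K_5)$-minor; a contradiction.
\end{proof}

We can now account for all the special flats of $N$ at once.

\begin{lemma}\label{contract}
$\psi(N)-\pi(N)\ge\psi(M)$.
\end{lemma}

\begin{proof}
Let $\nu$ be the number of new triangles and $n$ the number of open pairs. By Lemma \ref{basic}(i), no triangle of $N$ has three double elements. So exactly $\binom t2-n$ triangles of $N$ have two double elements, and each of them is the image of two triangles of $M$. Every other old triangle is the image of exactly one. Thus
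\[
T(N)=T(M)-t-\binom t2+n+\nu,\qquad |E(N)|=|E(M)|-1-t .
\]
With $m=n+\nu$, this gives
\[
\psi(N)-\psi(M)=4+t-3\binom t2+3m .
\]
For $t=0,1,2,3$, the quantity $4+t-3\binom t2$ equals $4,5,3,-2$. If $t=3$, then $m\ge1$ by Lemma \ref{basic}(i). Hence
\[
\psi(N)-\psi(M)\ge\max\{0,\,3m-2\}.
\]
We may therefore assume that $N$ has special flats $S_1,\dots,S_k$ with $k\ge1$.

The new triangles and open pairs span $m$ distinct 2-dimensional subspaces. Let $\delta_i$ be the number of these subspaces contained in $\spn{S_i}$. By Corollary \ref{forest}, $\sum_i\delta_i\le k+m-1$. By Lemmas \ref{fano}, \ref{c11} and \ref{c12}, we have $\delta_i\ge2$ if $S_i$ is $F_7$ or $C_{11}$, and $\delta_i\ge4$ if $S_i$ is $C_{12}$. So the weight of $S_i$ is at most $3(\delta_i-1)$. Therefore
\[
\pi(N)\le 3\sum_{i=1}^k(\delta_i-1)\le 3m-3<\psi(N)-\psi(M). \qedhere
\]
\end{proof}

\noindent{\it Proof of Theorem \ref{count}.}
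Let $M$ be a counterexample with as few elements as possible. A three-element simple matroid has $\psi\le-9$, so $|E|\ge4$.

Suppose that $M$ has a restriction $S$ isomorphic to $F_7$ or $C_{10}$. If $S$ is spanning, then by Lemma \ref{rank4}, $M$ is $F_7$, $C_{10}$, $C_{11}$, or $C_{12}$. The values of $\psi$ are $-7$, $-13$, $-8$, $0$, so none of these is a counterexample.

Thus Theorem \ref{decomp} gives flats $E_1$, $E_2$ and a subspace $W$. Every triangle has two elements in one of these flats, and so lies in that flat. By Lemma \ref{round}(i), every special flat lies in one of them, and it cannot lie in both. Hence
\begin{equation}\label{add}
\psi(M)=\psi(E_1)+\psi(E_2)-\psi(E\cap W),\qquad \pi(M)=\pi(E_1)+\pi(E_2).
\end{equation}
Note that $\psi(E\cap W)\in\{0,-4,-8,-9\}$. If $|E_2|\ge3$, then the choice of $M$ gives $\psi(M)-\pi(M)\le-9-9+9$. If $|E_2|\le2$, then $\psi(E_2)\le\psi(E\cap W)$, so $\psi(M)-\pi(M)\le\psi(E_1)-\pi(E_1)\le-9$. In both cases we have a contradiction.

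Therefore $M$ has no $F_7$- or $C_{10}$-restriction. It follows that $\pi(M)=0$ and $\psi(M)\ge-8$. Let $e$ be an element in the least number $t$ of triangles. Then $\psi(M)\ge(t-4)|E|$. If $t\ge4$, then
\[
\psi(M\del e)=\psi(M)-3t+4\ge(t-4)(|E|-3)-8\ge-8 .
\]
As $\pi(M\del e)=0$, the matroid $M\del e$ is a smaller counterexample.

So $t\le3$. By Lemma \ref{contract}, the matroid $N=si(M/e)$ satisfies $\psi(N)-\pi(N)\ge-8$. By the choice of $M$, it has at most two elements. Then every triangle of $M$ contains $e$, so $T(M)\le2$ and $\psi(M)\le6-16=-10$. This contradiction completes the proof. \qed

\section{Characterizing the maximum-sized $M(K_5)$-free binary matroids}

It remains to deduce the results stated in the introduction. The following standard lemma supplies the examples.

\begin{lemma}\label{glue}
Let $R$ be $M(K_5)$ or $C_{12}$. The generalized parallel connection across a triangle of two simple $R$-free binary matroids is $R$-free.
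\end{lemma}

\begin{proof}
Let $E_1$ and $E_2$ be the two matroids, with spans $V_1$ and $V_2$. The points of $W=V_1\cap V_2$ form the common triangle. Suppose that the image of $E_1\cup E_2$ modulo $\spn{I_1\cup I_2}$ contains a copy of $R$, where $I_i\subseteq E_i$. By Lemma \ref{round}(i), we may assume that this copy lies in the image of $V_1$.

The images of $V_1$ and $V_2$ meet in the image of $W$. So the copy of $R$ lies in the image of $E_1$. The kernel of the quotient map on $V_1$ is $\spn{I_1}+(\spn{I_2}\cap W)$, which is spanned by elements of $E_1$. Hence $R$ is a minor of $E_1$; a contradiction.
\end{proof}

\noindent{\it Proof of Theorems \ref{main} and \ref{main2}.}
By Lemma \ref{glue}, every cockade is $M(K_5)$-free. By (\ref{size}), a cockade attains the bound of Theorem \ref{main} if and only if it has at most one Fano block. A cockade whose blocks are all $F_7$ is also $C_{12}$-free, and it has $4r-5$ elements. So do triangles, for $r=2$.

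We prove the two upper bounds together. Put $\beta=9/2$ for Theorem \ref{main} and $\beta=4$ for Theorem \ref{main2}, and let $f(r)=\beta(r-2)+3$. Let $M$ be a simple matroid of rank $r\ge2$ with the relevant minors excluded. We show by induction on $r$ that
\begin{enumerate}
\item[(i)] $|E|\le f(r)$; and
\item[(ii)] if $\beta=9/2$, $r\ge3$ and $|E|>f(r)-1$, then $M$ is a cockade.
\end{enumerate}
These statements are clear for $r\le3$. If $r=4$, then by Lemma \ref{rank4}, either $|E|\le11$ or $M\cong C_{12}$. So assume that $r\ge5$.

\medskip
\noindent{\bf Case 1}: $M$ has a restriction isomorphic to $F_7$ or $C_{10}$.

Take $E_1$, $E_2$ and $W$ from Theorem \ref{decomp}. Let $r_i=r(E_i)$, $k=\dim W$ and $g=|E\cap W|$. Then $r_1+r_2=r+k$ and $|E|=|E_1|+|E_2|-g$. Moreover, $r_1\ge3$ and $r_2\ge k+1$. If $r_2=1$, then $|E|\le f(r-1)+1<f(r)-1$. So assume that $r_2\ge2$. We have
\[
f(r_1)+f(r_2)=f(r)+3-\beta(2-k).
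\]
If $k\le1$, then induction gives $|E|\le f(r)-1$.

Suppose that $k=2$ and $g\le2$, and let $j=\min\{2,3-g\}$. By Theorem \ref{decomp}(ii), each $E_i$ can be enlarged by $j$ points of $W$ to a minor of $M$ of rank $r_i$. By induction,
\[
|E|\le f(r)+3-2j-g\le f(r)-1 .
\]

Finally, suppose that $k=2$ and $g=3$. Then $M$ is the generalized parallel connection of $E_1$ and $E_2$ across a triangle, and
\[
f(r)-|E|=\bigl(f(r_1)-|E_1|\bigr)+\bigl(f(r_2)-|E_2|\bigr).
\]
This gives (i). Under the hypotheses of (ii), both terms on the right are less than one. Then $E_1$ and $E_2$ are cockades by induction, and so is $M$.

\medskip
\noindent{\bf Case 2}: $M$ has no restriction isomorphic to $F_7$ or $C_{10}$.

Here $\pi(M)=0$. By Theorem \ref{count}, some element $e$ is in $t\le3$ triangles. Let $N=si(M/e)$. Then
\[
|E|=|E(N)|+1+t\le f(r-1)+4\le f(r),
\]
which gives (i).

Suppose that $\beta=9/2$ and $|E|>f(r)-1$. Then $|E(N)|>f(r-1)+5/2-t$. Since $2f(r-1)$ is an integer, we deduce that $t=3$ and $|E(N)|=f(r-1)$. By induction and (\ref{size}), $N$ is a cockade with no Fano block. Hence every element of $N$ lies in a $C_{12}$-restriction. But $N$ has three double elements, which contradicts Lemma \ref{c12}. So the hypotheses of (ii) cannot hold in this case, and the proof is complete. \qed

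\medskip
\noindent{\it Proof of Theorem \ref{main3}.}
By Theorem \ref{count}, it suffices to show that $\pi(M)\le|E|-3$. We use induction on $|E|$. The inequality is clear if $M$ has no special flat, or if $E$ itself is one. Otherwise $M$ has a proper special flat, so Theorem \ref{decomp} applies. As in (\ref{add}), we have $\pi(M)=\pi(E_1)+\pi(E_2)$. If $|E_2|\le2$, then $\pi(M)=\pi(E_1)\le|E|-3$. If $|E_2|\ge3$, then
\[
\pi(M)\le|E_1|+|E_2|-6\le|E|-3,
\]
because $|E_1\cap E_2|\le3$. \qed

\medskip
A cockade with $i$ blocks, all isomorphic to $C_{12}$, has $9i+3$ elements and $15i+1$ triangles. So the bound in Theorem \ref{main3} is attained infinitely often.

\end{document}
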